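\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\Disc}{\mathrm{Disc}\,}

\begin{document}

\title{\bf Space-time structure of the deep inelastic amplitude at arbitrary twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tree-level power corrections to the hadron structure functions are derived in closed form for every twist, including all quark-gluon and multi-quark operators. Each coefficient function is a divided difference of a $\delta$-function and has no collinear or soft singularity. The complete twist-6 corrections to $F_1$, $F_L$ and $g_1-\gamma^2g_2$ are written out.
\end{abstract}

\section{Introduction}

Power corrections in deep inelastic scattering (DIS) measure correlations among partons, and they limit the extraction of parton densities at moderate $Q^2$ [1]. The tree-level twist-4 terms were found with the operator product expansion (OPE) by Jaffe and Soldate and by Shuryak and Vainshtein [2], and from Feynman diagrams by Ellis, Furmanski and Petronzio [3]. Qiu simplified the diagrammatic calculation by means of special propagators [4]. Zhu, Xiong and Ruan (ZXR) recognized these as the backward propagators of time-ordered perturbation theory, and they removed the collinear singularities at twist 4 by assuming a finite interaction time [5].

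Beyond twist 4, particular classes of terms are known. They include the target mass corrections [6] and their off-forward analogues [7], the nuclear-enhanced gluon rescatterings [8], and the twist expansion of dipole models at small $x$ [9]. The quark propagator in a gluon field can also be expanded systematically [10,11]. That expansion omits the graphs in which the hard quark turns into a hard gluon, although these enter at the same power. To our knowledge, the complete tree-level correction has not been given even at twist 6.

In this work we obtain the complete tree-level correction at every twist. We eliminate the backward propagators exactly in the quark and gluon fields of the target. The remaining equation is linear in the large photon momentum, so that successive twists are successive powers of one explicit $2\times2$ matrix operator, Eq.~(18). Collinear safeness then follows at all twists without a cutoff on the interaction time. The tools are established ones: the background field method [10], the equivalence of tree graphs and classical fields [12], the light-front separation of constrained components [13], and the expansion in the inverse light-front energy of the photon [14]. Throughout, we assume the OPE and calculate its coefficients without loops.

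Section 2 contains the all-twist formula. In Sec.~3 we prove its collinear safeness and find the coefficient functions. The twist-6 structure functions are given in Sec.~4. We compare with known results in Sec.~5 and summarize in Sec.~6.

\section{Forward and backward propagators in the target field}

We use $v^\pm=v^0\pm v^3$, so that $v^2=v^+v^--v^iv^i$ with $i=1,2$. The target (momentum $p$, mass $m_N$) and the photon have no transverse momentum, and
\begin{equation}
p^+=1,\qquad q^+=-\zeta,\qquad q^-=\frac{Q^2}{\zeta},\qquad
\zeta=\frac{2x_B}{1+\sqrt{1+\gamma^2}},\tag{1}
\end{equation}
where $\gamma^2=4x_B^2m_N^2/Q^2$. The Compton operator for the polarization $\epsilon$ is
\begin{equation}
\M=-i\,\epsilon^*_\mu\epsilon_\nu\int d^4y\,e^{iq\cdot y}\,{\rm T}\,J^\mu(y)J^\nu(0).\tag{2}
\end{equation}
Its forward matrix element gives the hadronic tensor,
\begin{equation}
2\epsilon^*_\mu\epsilon_\nu W^{\mu\nu}=\Disc\langle\M\rangle,\qquad
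\Disc X=\frac{i}{2\pi}\left[X(q^++i0)-X(q^+-i0)\right].\tag{3}
\end{equation}
Total derivatives can be dropped in this matrix element. Current conservation allows us to take $\epsilon^-=0$.

The quarks are massless. We absorb the coupling into the gluon field, so that $P_\mu=iD_\mu=i\partial_\mu+A_\mu$ and $[P^\mu,P^\nu]=iF^{\mu\nu}$, in the color representation of the object acted on. The matrices $\alpha^\mu=\gamma^0\gamma^\mu$ are chosen real and symmetric:
\begin{equation}
\alpha^\mu P_\mu=\begin{pmatrix}P^-&-\Pi\\-\Pi&P^+\end{pmatrix},\qquad
\Pi=\sigma^iP^i,\qquad \sigma^1=\sigma_z,\quad\sigma^2=\sigma_x.\tag{4}
\end{equation}
Here $\Sigma=-i\sigma^1\sigma^2$ is twice the spin along the $z$ axis, and $\gamma_5={\rm diag}(\Sigma,-\Sigma)$.

Antiquarks and crossed graphs are included automatically if we give the quark field two entries,
\begin{equation}
\Psi=\psi\oplus\psi^*,\qquad T^a=t^a\oplus(-t^{a*}),\qquad \hat e=e_f\oplus(-e_f),\tag{5}
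\end{equation}
with a sum over the flavors $f$ in each bilinear. The currents are $j^{a\mu}=\frac12\Psi^\dagger\alpha^\mu T^a\Psi$ and $J^\mu=\frac12\Psi^\dagger\alpha^\mu\hat e\Psi$. Let $\chi=\delta\psi\oplus\delta\psi^*$ be any variation. Anticommuting the fields of the second entry gives
\begin{equation}
\delta j^{a\mu}=\Psi^\dagger\alpha^\mu T^a\chi,\qquad
\delta J^\mu=\Psi^\dagger\alpha^\mu\hat e\chi,\qquad
\Psi^\dagger\alpha^\mu T^a\hat e\Psi=0.\tag{6}
\end{equation}
In the blocks of Eq.~(4) we write $\Psi=(\xi,\eta)$, where $\xi$ is the good light-cone component. The field equations are
\begin{equation}
P^-\xi=\Pi\eta\equiv\dot\xi,\qquad P^+\eta=\Pi\xi\equiv\eta',\qquad
D_\mu F^{\mu\nu}=-g^2j^\nu.\tag{7}
\end{equation}

Consider a connected tree graph with two photon vertices and any number of soft external partons. Exactly one path joins the two photon vertices. The lines of this path carry $q$, and all other lines form soft trees attached to it. The soft trees sum to a solution of Eq.~(7), and the tree matrix element of any operator is that operator evaluated on the same solution [12]. The sum over paths solves the field equations linearized about this solution. The tree-level OPE is therefore the linear response of $J^\mu$ to the photon field $\epsilon_\mu e^{-iq\cdot y}$, expressed through the soft fields.

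Let $\chi e^{-iq\cdot y}$ and $a_\mu e^{-iq\cdot y}$ be the induced quark and gluon fields, and put $\mathcal P=P+q$. The linearized equations are
\begin{gather}
\alpha^\mu\mathcal P_\mu\chi+\alpha^\mu(a^a_\mu T^a+\epsilon_\mu\hat e)\Psi=0,\tag{8}\\
\left(\mathcal P^2g^{\nu\mu}-2\mathcal P^\mu\mathcal P^\nu+\mathcal P^\nu\mathcal P^\mu\right)a_\mu
=g^2\,\Psi^\dagger\alpha^\nu T\chi,\tag{9}
\end{gather}
and $\M=-\Psi^\dagger\epsilon^*_\mu\alpha^\mu\hat e\chi$. A free adjoint index is suppressed in Eq.~(9) and below. We define
\begin{equation}
K=q^++P^+,\qquad G=K^{-1},\qquad E=\sigma^i\epsilon^i\hat e,\qquad s=E\xi-\epsilon^+\hat e\eta.\tag{10}
\end{equation}

For fixed soft momenta the tree amplitude is a rational function of $q^\pm$. Its hard denominators are $(q^-+k^-)(q^++k^+)-k_\perp^2+i0$, so at large $q^-$ the Feynman prescription means $q^+\to q^++i0$. We can thus calculate at complex $q^+$, where $K$ is invertible, and take the boundary value at the end.

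Since $K$ is invertible, a gauge transformation of the induced fields sets $a^+=0$. It leaves $\M$ unchanged by the last identity in Eq.~(6). The gauge of the soft fields remains arbitrary. We write $\chi=(\rho,\varphi)$ and $a^i=gb^i$, and we collect $\rho$ and $b^i$ into $u=(\rho,b)$. The lower block of Eq.~(8) and the $\nu=+$ component of Eq.~(9) read
\begin{align}
K\varphi&=s+Uu,& Uu&\equiv\Pi\rho+g\,b^{ia}\sigma^iT^a\xi,\tag{11}\\
K^2a^-&=2g\,Yu,& Yu&\equiv(2P^iK-KP^i)b^i-2g\,\xi^\dagger T\rho.\tag{12}
\end{align}
They do not contain $q^-$ and are solved by $G$ and $G^2$. These two operators are the backward propagators $\gamma\cdot n/(2k\cdot n)$ and $n^\alpha n^\beta/(k\cdot n)^2$ of ZXR, now taken in the field of the target.

The upper block of Eq.~(8) and the transverse components of Eq.~(9) describe the forward partons:
\begin{align}
(q^-+P^-)\rho&=E\eta+\Pi\varphi+g\,b^{ia}\sigma^iT^a\eta-a^{-a}T^a\xi,\tag{13}\\
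\left(q^-K+\tfrac12\{K,P^-\}\right)b^i&=R^{ij}b^j+\frac{1}{2g}(2KP^i-P^iK)a^-\notag\\
&\quad+g\,\xi^\dagger\sigma^iT\varphi+g\,\eta^\dagger\sigma^iT\rho,\tag{14}
\end{align}
where $R^{ij}=P^kP^k\delta^{ij}+P^iP^j-2P^jP^i$.

The $\nu=-$ component gives nothing new. Let $\mathcal E^\nu$ be the difference of the two sides of Eq.~(9). Covariant conservation of the color current implies $\mathcal P_\nu\mathcal E^\nu=0$ whenever Eq.~(8) holds. With $\mathcal E^+=\mathcal E^i=0$ this becomes $K\mathcal E^-=0$, and hence $\mathcal E^-=0$.

From now on $P^\mu$ and $G$ act on everything to their right. A dagger reverses a product, with $P^\dagger=P$ and $G^\dagger=G$, and it does not conjugate $q^+$. For example, $(\Pi Gs)^\dagger X=s^\dagger G\Pi X$. Then
\[
U^\dagger\varphi=(\Pi\varphi,\;g\,\xi^\dagger\sigma^iT\varphi),\qquad
Y^\dagger X=(-2g\,X^aT^a\xi,\;(2KP^i-P^iK)X).
\]
We introduce the matrices
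\begin{equation}
\N=\begin{pmatrix}1&0\\0&K\end{pmatrix},\qquad
\mathcal C=\begin{pmatrix}-P^-&g\,\sigma^jT^b\eta\\ g\,\eta^\dagger\sigma^iT^a&\;R^{ij}-\frac12\{K,P^-\}\delta^{ij}\end{pmatrix}.\tag{15}
\end{equation}
Equations (13) and (14) combine into
\[
q^-\N u=\mathcal Cu+U^\dagger\varphi+Y^\dagger a^-/(2g)+(E\eta,0).
\]
Inserting $\varphi$ and $a^-$ from Eqs.~(11) and (12), we get $(q^-\N-\HH)u=Z$, where
\begin{equation}
\HH=U^\dagger GU+Y^\dagger G^2Y+\mathcal C,\qquad Z=U^\dagger Gs+(E\eta,0).\tag{16}
\end{equation}
The amplitude is $\M=s^\dagger\varphi+\eta^\dagger E^\dagger\rho=s^\dagger Gs+Z^\dagger u$. Therefore
\begin{equation}
\M=s^\dagger Gs+Z^\dagger\frac{1}{q^-\N-\HH}\,Z
=\sum_{n=0}^\infty\left(\frac{\zeta}{Q^2}\right)^n\M_n.\tag{17}
\end{equation}
None of $\N$, $\HH$ and $Z$ depends on $q^-$, so the series is geometric:
\begin{equation}
\boxed{\;\M_0=s^\dagger Gs,\qquad
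\M_n=Z^\dagger\left(\N^{-1}\HH\right)^{n-1}\N^{-1}Z\quad(n\geq1).\;}\tag{18}
\end{equation}
This is the complete tree-level OPE. The term $\M_n$ has exactly $n$ forward propagators $\N^{-1}$, each belonging to a quark, an antiquark or a transverse gluon.

The derivation has two immediate extensions. A quark mass is included by $\Pi\to\Pi+m\Sigma$, because $\gamma^0$ can be chosen off-diagonal with both blocks equal to $\Sigma$. For a transverse weak current $\bar\psi\gamma^\mu\kappa\psi$, where $\kappa$ contains flavor matrices and $\gamma_5$, one takes $\hat e=\kappa\oplus(-\kappa^T)$. Below we keep to the photon and massless quarks.

\section{Collinear safeness at arbitrary twist}

We first reduce Eq.~(18) to operators on one light ray. The explicit factors of $K$ in $\N^{-1}\HH$ cancel, since
\begin{equation}
G(2P^iK-KP^i)=P^i-2iGF^{+i},\qquad
\tfrac12G\{K,P^-\}=P^--\tfrac i2GF^{+-}.\tag{19}
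\end{equation}
Every remaining $P^i$ and $P^-$ can be moved to the right with the Leibniz rule and
\begin{equation}
[P^\mu,G]=-G[P^\mu,K]G=iGF^{+\mu}G,\tag{20}
\end{equation}
until it acts on a single field. Hence $\M_n$ is a finite sum of chains
\begin{equation}
O_m\,G\,O_{m-1}\,G\cdots G\,O_0.\tag{21}
\end{equation}
The $O_j$ are local gauge-covariant polynomials in the fields and do not depend on $q$. Chains with $m=0$ have no discontinuity.

Let $n^\mu$ be the light-like vector with $n\cdot v=v^+$, and let $[0,yn]$ be the straight Wilson line. Since $P^+=in\cdot D$, we have
\begin{equation}
\begin{split}
(GX)(0)&=-i\int_{-\infty}^0dy\,e^{i\zeta y}\,[0,yn]\,X(yn),\\
(\Delta_xX)(0)&=\int_{-\infty}^\infty\frac{dy}{2\pi}\,e^{ixy}\,[0,yn]\,X(yn),
\end{split}\tag{22}
\end{equation}
where $\Delta_x\equiv\delta(P^+-x)$. The fields of a chain are thus ordered in time along one light ray between the photon vertices. They are joined by finite Wilson lines, and each chain is gauge invariant by itself.

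To each chain belongs the correlation function
\begin{equation}
\Phi(x_1,\dots,x_m)=\langle O_m\Delta_{x_m}O_{m-1}\cdots\Delta_{x_1}O_0\rangle.\tag{23}
\end{equation}
We insert $G=\int dx\,\Delta_x/(x-\zeta)$ in Eq.~(21) and take partial fractions. This gives
\begin{equation}
\begin{split}
\Disc\langle O_mG\cdots GO_0\rangle&=\int dx_1\cdots dx_m\;\delta[x_1,\dots,x_m]\;\Phi(x_1,\dots,x_m),\\
\delta[x_1,\dots,x_m]&\equiv\sum_{j=1}^m\delta(x_j-\zeta)\prod_{k\neq j}\frac{1}{x_k-x_j}.
\end{split}\tag{24}
\end{equation}
Up to the sign $(-1)^{m-1}$, the coefficient function is the divided difference of $\delta(x-\zeta)$. Its $j$th term is the cut through the $j$th factor $G$. The integrals run over both signs of all momentum fractions, so the interferences between different numbers of partons are included.

A single cut is singular at $x_j=x_k$, but the sum of the cuts is not. Combining the denominators with Feynman parameters before taking the discontinuity, we obtain the Hermite--Genocchi form [15]
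\begin{equation}
\delta[x_1,\dots,x_m]=\frac{\partial^{m-1}}{\partial\zeta^{m-1}}\int_0^1d\lambda_1\cdots d\lambda_m\;
\delta\Big(1-\sum_j\lambda_j\Big)\,\delta\Big(\sum_j\lambda_jx_j-\zeta\Big).\tag{25}
\end{equation}
Integrated with any smooth function of $\zeta$, this is a smooth function of all the $x_j$, including the points where they coincide or vanish. In particular,
\begin{equation}
\int_{-\infty}^\infty d\zeta\,\zeta^N\,\delta[x_1,\dots,x_m]
=(-1)^{m-1}\sum_{k_1+\dots+k_m=N-m+1}x_1^{k_1}\cdots x_m^{k_m},\tag{26}
\end{equation}
so these moments are matrix elements of local operators.

We conclude that {\it at every twist the tree-level coefficient functions are free of collinear and soft singularities}. The on-shell collinear propagators, which ZXR regulated with a finite interaction time, lie in the soft trees and belong to $\Phi$. The special propagators on the soft legs in Refs.~[4,5] reappear if one solves Eq.~(7) for $\eta$ and for the dependent components of $F^{\mu\nu}$. We keep these fields, and so we need no prescription for the poles of $1/P^+$.

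We next count the twist, defined as dimension minus light-cone spin projection. It is 0 for $P^+$ and $G$, 1 for $\xi$ and $P^i$, and 2 for $\eta$ and $P^-$. Every entry of $\HH$ has twist 2. The source $Z$ has twist 2 for a transverse photon and twist 3 for a longitudinal one. Thus $\M_n$ has twist $2n+2$ in the transverse amplitude and $2n+4$ in the longitudinal amplitude. In their interference, which measures $g_1+g_2$, it has twist $2n+3$.

Each $Z$ and each $\HH$ contains at most two quark fields. In $Z$ this number is reached only in the gluon component, and in $\HH$ only on the diagonal. Hence $\M_n$ has at most $2n+2$ quark fields, and for $n\geq1$ the only such term is
\begin{equation}
g^{2n}\,v^\dagger G\,(VG)^{n-1}v,\qquad v^{ia}=\xi^\dagger\sigma^iT^aGs,\qquad
V^{ia,jb}=\xi^\dagger\sigma^iT^aG\,\sigma^jT^b\xi.\tag{27}
\end{equation}
Its coefficient function is $\delta[x_1,\dots,x_{2n+1}]$. It follows that {\it the twist-$t$ term can be written with at most $t$ quark fields in $F_1$ and at most $t-2$ in $F_L$}. The known absence of four-quark operators from $F_L$ at twist 4 is the first case of this rule.

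\section{Twist-6 corrections to structure functions}

Let $\M^h$ denote the amplitude for $\epsilon^i=(1,ih)/\sqrt2$ and $\epsilon^+=0$, where $h=\pm1$. Let $\M^L$ denote the amplitude for $\epsilon^i=0$ and $\epsilon^+=1$. The normalized longitudinal polarization is equivalent to $\epsilon^+=2\zeta/Q$. For a nucleon with spin along $+z$, and with $F_L=(1+\gamma^2)F_2-2x_BF_1$, Eq.~(3) gives
\begin{align}
2\left[F_1-h\,(g_1-\gamma^2g_2)\right]&=\sum_{n\geq0}\left(\frac{\zeta}{Q^2}\right)^n\Disc\langle\M^h_n\rangle,\tag{28}\\
\frac{F_L}{x_B}&=\frac{4\zeta^2}{Q^2}\sum_{n\geq0}\left(\frac{\zeta}{Q^2}\right)^n\Disc\langle\M^L_n\rangle.\tag{29}
\end{align}
The first term of Eq.~(28) gives the parton model result $2F_1=\sum_fe_f^2(q_f+\bar q_f)$. Target mass effects are contained in $\zeta$ and in the matrix elements, and they must not be added again.

For any polarization we define
\begin{equation}
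\varphi_0=Gs,\qquad\rho_1=\Pi\varphi_0+E\eta,\qquad v^{i}=\xi^\dagger\sigma^iT\varphi_0,\qquad\beta^i=Gv^i.\tag{30}
\end{equation}
Then $Z=(\rho_1,gv)$ and $u_1\equiv\N^{-1}Z=(\rho_1,g\beta)$. Equation (18) becomes
\begin{equation}
\M_1=\rho_1^\dagger\rho_1+g^2\,v^{i\dagger}Gv^i,\qquad \M_2=u_1^\dagger\HH u_1.\tag{31}
\end{equation}

The backward gluon term in $\M_2$ can be simplified. The Leibniz rule and Eq.~(7) give
\begin{equation}
P^iv^i=\xi^\dagger T\Pi\varphi_0-\eta'^\dagger T\varphi_0,\qquad
K\,\eta^\dagger T\varphi_0=\eta^\dagger Ts-\eta'^\dagger T\varphi_0.\tag{32}
\end{equation}
The last identity of Eq.~(6) states that $\xi^\dagger TE\eta+\eta^\dagger Ts=0$. Subtracting the two relations (32) therefore yields $P^iv^i-\xi^\dagger T\rho_1=K\,\eta^\dagger T\varphi_0$. Since $Yu_1=g(2P^iv^i-KP^i\beta^i-2\xi^\dagger T\rho_1)$, we find
\begin{equation}
GYu_1=-g\,\omega,\qquad \omega\equiv P^i\beta^i-2\eta^\dagger T\varphi_0.\tag{33}
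\end{equation}
The double pole of the backward gluon has cancelled. With $w\equiv Uu_1=\Pi\rho_1+g^2\beta^{ia}\sigma^iT^a\xi$, we arrive at
\begin{equation}
\begin{split}
\M_2={}&w^\dagger Gw-\rho_1^\dagger P^-\rho_1+g^2\omega^\dagger\omega+g^2\beta^{i\dagger}R^{ij}\beta^j\\
&+g^2\left[\beta^{i\dagger}\left(\eta^\dagger\sigma^iT\rho_1-\tfrac12P^-v^i\right)+{\rm h.c.}\right].
\end{split}\tag{34}
\end{equation}

For the longitudinal photon, $E=0$ and $s=-\hat e\eta$. The twist-6 term is then $\M_1^L$, and Eqs.~(24), (29) and (31) give
\begin{equation}
\begin{split}
\frac{F_L^{(6)}}{x_B}=\frac{4\zeta^3}{Q^4}\Big\{&\int dx_1dx_2\,\delta[x_1,x_2]\,\Phi^L_2(x_1,x_2)\\
&+g^2\int dx_1dx_2dx_3\,\delta[x_1,x_2,x_3]\,\Phi^L_4(x_1,x_2,x_3)\Big\}.
\end{split}\tag{35}
\end{equation}
Here we leave the transverse derivatives in place, as in Ref.~[3]. In the gauge $A^+=0$, with $\eta(y)$ standing for $\eta(yn)$, the two correlation functions are
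\begin{align}
\Phi^L_2&=\int\frac{dy_1dy_2}{(2\pi)^2}\,e^{ix_2y_2+ix_1(y_1-y_2)}\,
\langle\eta^\dagger(0)\,\hat e^2\left(P^iP^i-\Sigma F^{12}\right)(y_2)\,\eta(y_1)\rangle,\tag{36}\\
\Phi^L_4&=\int\frac{dy_1dy_2dy_3}{(2\pi)^3}\,e^{ix_3y_3+ix_2(y_2-y_3)+ix_1(y_1-y_2)}\notag\\
&\qquad\times\langle\eta^\dagger(0)\,\hat e\sigma^iT^a\xi(y_3)\;\xi^\dagger(y_2)\,\hat e\sigma^iT^a\eta(y_1)\rangle.\tag{37}
\end{align}
In terms of the ordinary quark fields, the last bilinear is
\[
\sum_fe_f\left[\xi_f^\dagger(y_2)\sigma^it^a\eta_f(y_1)-\eta_f^\dagger(y_1)\sigma^it^a\xi_f(y_2)\right].
\]
Two correlation functions thus give the whole twist-6 term of $F_L$. The second contains products $e_fe_{f'}$ of different charges, which are absent from $F_L$ at twist 4. Equation (34) with the same source is the complete twist-8 term of $F_L$.

For the transverse photon $s=E\xi$, and the twist-6 term is $\M_2^h$. We sort Eq.~(34) by the number of quark fields:
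\begin{equation}
2\left[F_1-h\,(g_1-\gamma^2g_2)\right]^{(6)}=\frac{\zeta^2}{Q^4}\,
\Disc\langle\mathcal O_{2q}+g^2\mathcal O_{4q}+g^4\mathcal O_{6q}\rangle.\tag{38}
\end{equation}
The two-quark part is $\rho_1^\dagger(\Pi G\Pi-P^-)\rho_1$. For circular polarization $E^\dagger\sigma^iE=0$, so the terms with an odd number of $\Pi$'s vanish. In an even product, moving $E$ to the left replaces $\Pi$ by $\tilde\Pi=\sigma^1P^1-\sigma^2P^2$. With $\Lambda=E^\dagger E=\hat e^2(1-h\Sigma)$ we get
\begin{equation}
\mathcal O_{2q}=\xi^\dagger\Lambda G\tilde\Pi\left(\tilde\Pi G\tilde\Pi-P^-\right)\tilde\Pi G\xi
+\eta^\dagger\Lambda\left(\tilde\Pi G\tilde\Pi-P^-\right)\eta.\tag{39}
\end{equation}

We now remove $P^-$ by Eqs.~(7) and (20), and we drop $\eta^\dagger\Lambda P^-\eta$, which has no discontinuity. The three operators in Eq.~(38) become
\begin{align}
\mathcal O_{2q}&=\xi^\dagger\Lambda G\left[\tilde\Pi^2G\left(\tilde\Pi^2-iF^{+-}\right)
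-i\tilde\Pi\left(\sigma^1F^{-,1}-\sigma^2F^{-,2}\right)\right]G\xi\notag\\
&\quad-\xi^\dagger\Lambda G\tilde\Pi^2G\dot\xi+\eta^\dagger\Lambda\tilde\Pi G\tilde\Pi\eta,\tag{40}\\
\mathcal O_{4q}&=\omega^\dagger\omega+\beta^{i\dagger}R^{ij}\beta^j+\beta^{i\dagger}d^i+d^{i\dagger}\beta^i,\tag{41}\\
\mathcal O_{6q}&=\xi^\dagger E^\dagger G\sigma^iT^a\xi\;G^{ab}\;\xi^\dagger\sigma^iT^bG\sigma^jT^c\xi\;G^{cd}\;\xi^\dagger\sigma^jT^dGE\xi,\tag{42}
\end{align}
where $F^{-,i}$ is the $(-,i)$ component of $F^{\mu\nu}$ and
\[
d^i=\xi^\dagger\sigma^iTG\left(\Pi\rho_1-\tfrac12E\dot\xi-\tfrac i2F^{+-}\varphi_0\right)
+\eta^\dagger\sigma^iT\rho_1+\tfrac12\dot\xi^\dagger\sigma^iT\varphi_0.
\]
The momentum-fraction form is read off from Eq.~(24): replace the $j$th $G$ of a term by $\Delta_{x_j}$ and integrate with $\delta[x_1,\dots,x_m]$. For example, the six-quark operator has the coefficient function $g^4\zeta^2\delta[x_1,\dots,x_5]/Q^4$. Equations (35) and (38) together determine $F_2$ at twist 6.

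\section{Comparison with known results}

We begin with twist 4. The average of $\M_1^h$ over $h$ gives $F_1$, and $\M_0^L$ together with $P^+\eta=\Pi\xi$ gives $F_L$:
\begin{equation}
\begin{split}
2F_1^{(4)}&=\frac{\zeta}{Q^2}\,\Disc\Big\langle\xi^\dagger\hat e^2G\tilde\Pi^2G\xi+\frac{g^2}{2}\sum_hv^{i\dagger}Gv^i\Big\rangle,\\
\frac{F_L^{(4)}}{x_B}&=\frac{4}{Q^2}\langle\xi^\dagger\hat e^2\Pi\Delta_\zeta\Pi\xi\rangle.
\end{split}\tag{43}
\end{equation}
The coefficient functions are a $\delta$-function and its first and second divided differences, as in Refs.~[3,4] and in Eqs.~(26) and (27) of ZXR. The normalizations of $F_L$ and of the $P^iP^i$ term in $F_1$ agree with Eqs.~(21) and (18) of Guo and Qiu [16]. ZXR multiply their result by 3 to account for interference cuts. No such factor arises here, because Eq.~(24) already contains those cuts.

Next we test the backward gluon term in the gauge $a^-=0$. With $\bar K=q^-+P^-$, the constraint that replaces Eq.~(12) is
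\[
\bar K^2a^+=2gB,\qquad B=(2P^i\bar K-\bar KP^i)b^i-2g\,\eta^\dagger T\varphi.
\]
Eliminating $a^+$ produces $B^\dagger\bar K^{-2}B$ in place of $(Yu)^\dagger G^2Yu$ and changes no other term. At leading order $b=g\beta/q^-$ and $\varphi=\varphi_0$, so that $B=g\omega$. This gives the term $g^2\omega^\dagger\omega$ of Eq.~(34) without the use of Eq.~(32).

The vacuum provides an independent test at twist 6. For one flavor of unit charge, Shifman, Vainshtein and Zakharov found the following four-quark term in the vector current correlator [17]:
\begin{equation}
i\int d^4y\,e^{iq\cdot y}\langle{\rm T}J^\mu(y)J^\nu(0)\rangle_{4q}
=-(q^\mu q^\nu-q^2g^{\mu\nu})\,\frac{2g^2}{Q^6}\left(O_A+\frac29O_V\right).\tag{44}
\end{equation}
Here $O_A=\langle j^a_{5\mu}j_5^{a\mu}\rangle$, $j_5^{a\mu}=\bar\psi\gamma^\mu\gamma_5t^a\psi$ and $O_V=\langle\bar\psi\gamma_\mu t^a\psi\,j^{a\mu}\rangle$. Since $Q^2=-q^+q^-$, our twist-6 operators must have the vacuum values
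\begin{equation}
\langle\M_1^L\rangle=-\frac{g^2}{2(q^+)^3}\Big(O_A+\frac29O_V\Big),\qquad
\langle\M_2^h\rangle=-\frac{2g^2}{(q^+)^2}\Big(O_A+\frac29O_V\Big).\tag{45}
\end{equation}

To verify this we expand $G=1/q^+-P^+/(q^+)^2+\cdots$. Boost invariance selects the powers of $q^+$ shown in Eq.~(45), and all transverse polarizations are equivalent. Equations (31), (39) and (41) give
\begin{equation}
\begin{split}
(q^+)^3\langle\M_1^L\rangle={}&\big\langle-\eta^\dagger\{P^+,\Pi^2\}\eta+g^2|\xi^\dagger\sigma^iT\hat e\eta|^2\big\rangle,\\
(q^+)^2\langle\M_2^h\rangle={}&\big\langle-\xi^\dagger\tilde\Pi P^-\tilde\Pi\xi-\eta^\dagger\tilde\Pi P^+\tilde\Pi\eta
+4g^2|\eta^\dagger TE\xi|^2\\
&\quad+g^2\left[(\xi^\dagger\sigma^iTE\xi)^\dagger\,\eta^\dagger\sigma^iTE\eta+{\rm h.c.}\right]\big\rangle.
\end{split}\tag{46}
\end{equation}

In the four-quark terms we take $E=\sigma^1\hat e$. The nonvanishing bilinears are
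\[
\xi^\dagger\sigma^iT\hat e\eta=i\varepsilon^{ij}j_5^j,\qquad
\xi^\dagger\sigma^2TE\xi=-ij_5^+,\qquad \eta^\dagger\sigma^2TE\eta=ij_5^-
\]
and their conjugates. We use $\langle j_5^\mu j_5^\nu\rangle=g^{\mu\nu}O_A/4$ with $g^{+-}=2$. The four-quark terms are then $-g^2O_A/2$ in the first of Eqs.~(46) and $-g^2O_A-g^2O_A$ in the second.

For the two-quark terms, Lorentz invariance and the Dirac equation on both fields imply
\begin{equation}
\langle\bar\psi\gamma^\mu P^\nu P^\rho P^\sigma\psi\rangle
=c\,(g^{\mu\nu}g^{\rho\sigma}-5g^{\mu\rho}g^{\nu\sigma}+g^{\mu\sigma}g^{\nu\rho}).\tag{47}
\end{equation}
The gluon equation $[P_\mu,[P^\mu,P^\nu]]=g^2j^\nu$ fixes $144c=g^2O_V$. Each of the two entries of $\Psi$ then contributes
\begin{gather*}
\langle\eta^\dagger P^iP^+P^i\eta\rangle=10c,\qquad
\langle\eta^\dagger P^+P^iP^i\eta\rangle=\langle\eta^\dagger P^iP^iP^+\eta\rangle=-2c,\\
\langle\eta^\dagger\Pi P^+\Pi\eta\rangle=\langle\xi^\dagger P^-P^+P^-\xi\rangle=4c.
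\end{gather*}
The $\sigma^1\sigma^2$ part of $\langle\eta^\dagger\Pi P^+\Pi\eta\rangle$ is therefore $-6c$. It is a component of the axial analogue of Eq.~(47), which is totally antisymmetric. It changes sign when $P^+$ is moved to either end, and also when $\Pi\to\tilde\Pi$. Hence, for each entry,
\[
\langle\eta^\dagger\{P^+,\Pi^2\}\eta\rangle=8c,\qquad
\langle\eta^\dagger\tilde\Pi P^+\tilde\Pi\eta\rangle=\langle\xi^\dagger\tilde\Pi P^-\tilde\Pi\xi\rangle=16c,
\]
where the last equality follows by exchanging $+$ and $-$.

Summed over both entries, the two-quark terms of Eqs.~(46) are $-16c=-g^2O_V/9$ and $-64c=-4g^2O_V/9$. Both relations (45) are thus reproduced, including the factor $2/9$. This test involves operators of dimension six only. The terms that begin at higher dimension, such as $\mathcal O_{6q}$, rest on the derivation in Sec.~2.

\section{Summary}

At tree level the DIS amplitude has the same space-time structure at every twist: (i) one hard parton travels along a light ray between the photon vertices, and the quarks of the target convert it between quark, gluon and antiquark; (ii) its backward propagators are Wilson-line integrals and cost no power of $Q^2$; (iii) each forward propagator costs one factor $\zeta/Q^2$, and consecutive forward propagators are joined by the operator $\HH$; (iv) the sum over cuts is a divided difference, in which the singularities of the separate cuts cancel.

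Equation (18) expresses this picture in closed form and extends the twist-4 results of Refs.~[2--5] to all twists. Equations (35)--(42) are the complete twist-6 corrections, with two-, four- and six-quark operators. We have not reduced these operators to a minimal basis, and we make no claim about the convergence of the series. Loop corrections, which bring in purely gluonic operators and the scale dependence of the correlation functions, remain to be calculated.

\end{document}
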